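\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\colim{\operatorname*{colim}}
\newcommand\cof{\operatorname{cof}}
\newcommand\coker{\operatorname{coker}}
\newcommand\id{\operatorname{id}}
\newcommand\Ch{\mathbf{Ch}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Z{\mathbb Z}
\newcommand\cc{\mathcal C}
\newcommand\ce{\mathcal E}
\newcommand\ck{\mathcal K}
\newcommand\cn{\mathcal N}
\newcommand\cp{\mathcal P}
\newcommand\ct{\mathcal T}
\newcommand\cv{\mathcal V}
\newcommand\cw{\mathcal W}
\newcommand\bv{\overline{\mathcal V}}


\begin{document}
\title[Left-determined model categories]{Left-determined model categories without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

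\begin{abstract}
We prove in ZFC that every cofibrantly generated class of morphisms in a locally presentable category is the class of cofibrations of a left-determined model structure. This was known under Vop\v{e}nka's principle (Rosick\'y and Tholen), and in ZFC when the generating cofibrations have cofibrant domains (Henry).

More generally, the localizer generated by any set of morphisms is accessible. Thus the solution set condition in Smith's theorem is equivalent to generation by a set. The proof uses the control of presentability ranks on which Chorny and Rosick\'y based class-combinatorial model categories.

We also show that cofibrant generation cannot be weakened to accessibility of the weak factorization system. Both our theorem and Smith's theorem then have counterexamples in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

J.~Smith's recognition theorem produces a model structure on a locally presentable category from a set $I$ of generating cofibrations and a class $\cw$ of intended weak equivalences (see \cite[1.7]{B}). It has two kinds of hypotheses. First, $\cw$ must have the closure properties which make it a \emph{localizer} (Definition~\ref{localizer}). Second, it must satisfy a solution set condition, which holds when $\cw$ is accessible and accessibly embedded in the category of morphisms.

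The closure properties are preserved by intersections, so the cofibrations alone suggest a candidate for $\cw$, namely the smallest localizer. Rosick\'y and Tholen \cite{RT} call a model category \emph{left-determined} if its weak equivalences are this class. They proved that a left-determined model structure exists for every $I$, assuming Vop\v{e}nka's principle \cite[2.2]{RT}. This left open whether the large cardinal axiom is needed. The statement without it is sometimes attributed to Smith, but we know of no written proof.

Several cases are known in ZFC. Cisinski \cite{C} treated the monomorphisms of a Grothendieck topos. Olschok \cite{O} extended his construction to categories in which all objects are cofibrant and a suitable cylinder is given. The strongest result is due to Henry \cite[1.4]{H}, who covered the \emph{tractable} case, where the generating cofibrations have cofibrant domains, using weak model structures and the fat small object argument. The usual examples are tractable. Henry expected the hypothesis to be unnecessary, and left its removal as an open problem \cite[Section~1]{H}.

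The aim of this paper is to solve the problem in general. The method comes from the work of Chorny and Rosick\'y \cite{CR1,CR2}. In a class-combinatorial model category the number of generators is unrestricted, and only their presentability rank $\kappa$ is controlled. Factorizations preserve $\kappa$-presentable objects, weak equivalences are approximated by $\kappa$-presentable ones, and the approximations are obtained from pullbacks which do not raise the rank. We use this to \emph{define} the weak equivalences. We generate a localizer among the $\kappa$-presentable objects, take $\kappa$-filtered colimits of its members, and show that all the closure properties survive with the same $\kappa$. Recovering a model structure from its $\kappa$-presentable part is also the approach of Low \cite{L} and Henry \cite{H}.

Theorem~\ref{extension} says that every localizer on the $\kappa$-presentable objects extends in this way to a combinatorial model structure. Our main result, Theorem~\ref{main}, follows: for every $I$ and every set $S$ of morphisms, the smallest localizer containing $S$ is the class of weak equivalences of a combinatorial model structure. The case $S=\emptyset$ answers the question above. The proof is short and independent of the earlier cases. Proposition~\ref{variants} gives left proper and monoidal versions.

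In the last section we consider accessible weak factorization systems, for which an analogue of Smith's theorem was discussed by Rosick\'y \cite{R}. Proposition~\ref{nosmith} shows that the literal analogue fails for chain complexes of abelian groups. In Theorem~\ref{nominimal} we construct an accessible weak factorization system which has no left-determined model structure. Both examples are in ZFC, so Vop\v{e}nka's principle does not help in that setting.

\section{Left-determined model categories}

In this section $\ck$ is a locally $\lambda$-presentable category and $I$ is a set of morphisms between $\lambda$-presentable objects. Any set of morphisms in a locally presentable category has this form for some regular $\lambda$. We write $\cc=\cof(I)$ for the class of \emph{cofibrations} and $\ct=I^\square$ for the class of \emph{trivial fibrations}. The class $\ct$ is closed under $\lambda$-filtered colimits in the category $\ck^\to$ of morphisms.

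The small object argument, run for $\lambda$ steps, gives a functorial factorization
$$
f=Rf\circ Lf,\qquad Lf\in\cc,\quad Rf\in\ct,
$$
where $L,R\colon\ck^\to\to\ck^\to$ preserve $\lambda$-filtered colimits. Every $p\in\ct$ is a retract of $Rp$. Every $j\in\cc$ is a retract of $Lj$, by morphisms which are identities on the domain.

We write $\ck_\kappa$ for the full subcategory of $\kappa$-presentable objects. A morphism is called $\kappa$-presentable if it belongs to $\ck_\kappa$. A chain is \emph{smooth} if its term at each limit ordinal is the colimit of the preceding ones.

\begin{defi}\label{localizer}
A class $\cw$ of morphisms of $\ck$ is a \emph{localizer} if
\begin{enumerate}
\item $\cw$ has the 2-out-of-3 property,
\item $\ct\subseteq\cw$, and
\item $\cc\cap\cw$ is closed under pushouts and transfinite compositions.
\end{enumerate}
A model structure with cofibrations $\cc$ is \emph{left-determined} if its weak equivalences belong to every localizer.
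\end{defi}

The weak equivalences of any model structure with cofibrations $\cc$ form a localizer. We have followed \cite{H} in not requiring closure under retracts, which is part of the definition in \cite{RT}. Lemma~\ref{filtered} shows that it is automatic.

\begin{defi}\label{admissible}
A regular cardinal $\kappa>\lambda$ is \emph{admissible} if $L$ and $R$ preserve $\kappa$-presentable morphisms. For admissible $\kappa$, a \emph{$\kappa$-localizer} is a class $\cv$ of $\kappa$-presentable morphisms such that
\begin{enumerate}
\item $\cv$ has the 2-out-of-3 property in $\ck_\kappa$,
\item $\cv$ contains the $\kappa$-presentable trivial fibrations, and
\item $\cc\cap\cv$ is closed under pushouts in $\ck_\kappa$ and under transfinite compositions of length less than $\kappa$.
\end{enumerate}
\end{defi}

\begin{rem}\label{small}
(1) There are arbitrarily large admissible cardinals, by the uniformization theorem \cite[2.19]{AR}.

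(2) The $\kappa$-presentable members of a localizer form a $\kappa$-localizer.

(3) A $\kappa$-localizer is closed under isomorphisms in $\ck^\to$, so it is determined by a set of morphisms in a small skeleton of $\ck_\kappa$. Hence the intersection of all $\kappa$-localizers containing a given set of $\kappa$-presentable morphisms can be formed in ZFC. It is again a $\kappa$-localizer.
\end{rem}

For the weak equivalences of a combinatorial model category, the next lemma is due to Dugger \cite[7.3]{D}; see also \cite{RR}. What matters here is that it can be proved from the cofibrations alone.

\begin{lemma}\label{filtered}
\begin{enumerate}
\item Every localizer is closed under $\lambda$-filtered colimits in $\ck^\to$.
\item Every $\kappa$-localizer is closed under colimits of diagrams indexed by the ordinal $\lambda$, smooth or not.
\item Localizers and $\kappa$-localizers are closed under retracts.
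\end{enumerate}
\end{lemma}
\begin{proof}
(1) A $\lambda$-filtered colimit can be computed over a $\lambda$-directed poset, and every poset has a well-founded cofinal subset. So let $P$ be a well-founded $\lambda$-directed poset, and let $X\to Y$ be a morphism of $P$-diagrams whose components belong to a localizer $\cw$. For a down-closed subset $U\subseteq P$ we write $X_U$ for the colimit of $X$ over $U$. We write $X_{<p}$ when $U=\{q\mid q<p\}$.

Define a factorization $X\to Z\to Y$ by recursion on $p$. If $Z$ is defined below $p$, use $L$ and $R$ to factor the induced morphism to $Y_p$ as
$$
X_p\sqcup_{X_{<p}}Z_{<p}\xrightarrow{\ \ell_p\ }Z_p\longrightarrow Y_p .
$$
Given a down-closed $U$, choose a well-ordering of $U$ refining its order, with initial segments $U_\beta$. The objects $X_U\sqcup_{X_{U_\beta}}Z_{U_\beta}$ form a smooth chain from $X_U$ to $Z_U$, whose steps are pushouts of the morphisms $\ell_p$, $p\in U$. Hence
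\begin{equation}\label{star}
\text{if $\ell_p\in\cw$ for all $p\in U$, then $X_U\to Z_U$ is in $\cc\cap\cw$.}
\end{equation}

We claim that every $\ell_p$ is in $\cw$. By induction and \eqref{star}, the morphism $X_{<p}\to Z_{<p}$ is in $\cc\cap\cw$. So is its pushout $X_p\to X_p\sqcup_{X_{<p}}Z_{<p}$. Since $X_p\to Y_p$ and $Z_p\to Y_p$ are in $\cw$, the claim follows from 2-out-of-3.

Now $X_P\to Z_P$ is in $\cw$ by \eqref{star}, and $Z_P\to Y_P$ is a $\lambda$-filtered colimit of trivial fibrations. Thus $X_P\to Y_P$ is in $\cw$.

(2) Repeat the argument with $P=\lambda$ and its given well-ordering. All colimits which occur are $\kappa$-small, and $\kappa$ is admissible. So all objects which occur are $\kappa$-presentable, and all transfinite compositions have length at most $\lambda<\kappa$.

(3) Let $f$ be a retract of $w$ and let $e\colon w\to w$ be the corresponding idempotent. Then $f$ is the colimit of the diagram indexed by $\lambda$ which has the value $w$ at each $\alpha$ and the transition morphism $e$ for each $\alpha<\beta$.
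\end{proof}

\begin{defi}\label{bar}
Let $\cv$ be a $\kappa$-localizer. A morphism $f$ of $\ck$ belongs to $\bv$ if every morphism $g\to f$ in $\ck^\to$ with $g$ $\kappa$-presentable factors as $g\to v\to f$ with $v\in\cv$.
\end{defi}

It is immediate that $\bv$ contains $\cv$ and is closed under retracts and $\kappa$-filtered colimits. A $\kappa$-presentable member of $\bv$ is a retract of a member of $\cv$, and so it belongs to $\cv$.

The following lemma is the step at which the rank has to be preserved. Its proof is the interleaving argument of the pseudopullback theorem of \cite{CR2} (see also \cite{RR}, and \cite{P} for its origin in the work of Ulmer). That argument needs closure under some short chains, and Lemma~\ref{filtered}(2) provides it.

\begin{lemma}\label{approx}
Let $\cv$ be a $\kappa$-localizer, $D$ a poset of cardinality less than $\kappa$, and $A$ a set of non-identity morphisms of $D$. Let $X\colon D\to\ck$ be a diagram with $X(a)\in\bv$ for all $a\in A$. Then $X$ is a $\kappa$-filtered colimit of diagrams $Q\colon D\to\ck_\kappa$ with $Q(a)\in\cv$ for all $a\in A$.
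\end{lemma}
\begin{proof}
The category $\ck^D$ is locally $\kappa$-presentable. Since $|D|<\kappa$, its $\kappa$-presentable objects are the diagrams with values in $\ck_\kappa$. Let $\cp$ be the category of such diagrams over $X$. It has $\kappa$-small colimits, and $X$ is its canonical colimit. It suffices to show that every $P\in\cp$ has a morphism to some $Q\in\cp$ with $Q(a)\in\cv$ for all $a\in A$. Indeed, these objects $Q$ then span a cofinal $\kappa$-filtered subcategory.

Consider first a single $a\in A$. Evaluation at $a$ has a left adjoint $a_!\colon\ck^\to\to\ck^D$, which preserves $\kappa$-presentable objects. Since $D$ is a poset, $a$ determines a full embedding $\{0<1\}\to D$, and thus $(a_!g)(a)=g$ for all $g$. Factor $P(a)\to X(a)$ through some $v\in\cv$ and put
$$
P'=P\sqcup_{a_!P(a)}a_!v .
$$
Then $P\to P'$ is a morphism of $\cp$, and $P'(a)=v$.

In general, we may assume that $A$ is nonempty and list its members as $a_\eta$, $\eta<\nu$, where $\nu<\kappa$. The ordinal $\nu\cdot\lambda$, which consists of $\lambda$ blocks of length $\nu$, is less than $\kappa$. Construct a chain $(P_\xi)_{\xi<\nu\cdot\lambda}$ under $P$ in $\cp$ such that
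$$
P_{\nu\cdot\gamma+\eta}(a_\eta)\in\cv\qquad(\gamma<\lambda,\ \eta<\nu).
$$
Each term is obtained by applying the preceding paragraph to the colimit of $P$ and the earlier terms. Let $Q\in\cp$ be the colimit of the chain. For fixed $\eta$, the ordinals $\nu\cdot\gamma+\eta$ form a cofinal subset of order type $\lambda$. Hence $Q(a_\eta)\in\cv$ by \ref{filtered}(2).
\end{proof}

Taking $D=\{0<1\}$, we see that $\bv$ consists of the $\kappa$-filtered colimits of members of $\cv$. Thus, as a full subcategory of $\ck^\to$, it is $\kappa$-accessible and closed under $\kappa$-filtered colimits.

\begin{propo}\label{islocalizer}
If $\cv$ is a $\kappa$-localizer, then $\bv$ is the smallest localizer containing $\cv$.
\end{propo}
\begin{proof}
By \ref{filtered}(1), every localizer containing $\cv$ contains $\bv$. We check that $\bv$ is a localizer.

\emph{The 2-out-of-3 property.} Suppose that two sides of a commutative triangle are in $\bv$. By \ref{approx}, it is a $\kappa$-filtered colimit of triangles in $\ck_\kappa$ whose corresponding two sides are in $\cv$. Their third sides are then in $\cv$, so the third side of the given triangle is in $\bv$.

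\emph{Trivial fibrations.} Write $p\in\ct$ as a $\kappa$-filtered colimit of $\kappa$-presentable morphisms $p_i$. Each $Rp_i$ is in $\cv$, so $Rp=\colim Rp_i$ is in $\bv$. So is its retract $p$.

\emph{Pushouts.} Consider a span $X\leftarrow A\xrightarrow{j}B$ with $j\in\cc\cap\bv$. By \ref{approx}, it is a $\kappa$-filtered colimit of spans $X_i\leftarrow A_i\xrightarrow{j_i}B_i$ in $\ck_\kappa$ with $j_i\in\cv$. By 2-out-of-3, $Lj_i$ is in $\cc\cap\cv$, and so is its pushout along $A_i\to X_i$. The colimit of these pushouts is the pushout of $Lj$ along $A\to X$, which is therefore in $\bv$. The pushout of $j$ is a retract of it.

\emph{Transfinite compositions.} Let $(X_\alpha)_{\alpha\le\mu}$ be a smooth chain whose steps are in $\cc\cap\bv$. We prove that $X_0\to X_\mu$ is in $\bv$ by induction on $\mu$, for all chains at once. Only limit ordinals $\mu$ need an argument. By induction, $X_\alpha\to X_\beta$ is in $\cc\cap\bv$ for all $\alpha\le\beta<\mu$. If $\mu$ has cofinality at least $\kappa$, then $X_0\to X_\mu$ is a $\kappa$-filtered colimit of the morphisms $X_0\to X_\alpha$, and we are done. Otherwise, after passing to a closed cofinal subset containing $0$, we may assume that $\mu<\kappa$.

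To any chain $Q=(Q_\alpha)_{\alpha<\mu}$, not necessarily smooth, we assign a smooth chain $(\widehat Q_\alpha)_{\alpha\le\mu}$ with compatible morphisms $\widehat Q_\alpha\to Q_\alpha$ for $\alpha<\mu$. Put $\widehat Q_0=Q_0$, take colimits at limit ordinals, and let
$$
\widehat Q_\alpha\longrightarrow\widehat Q_{\alpha+1}\longrightarrow Q_{\alpha+1}
$$
be the factorization of $\widehat Q_\alpha\to Q_\alpha\to Q_{\alpha+1}$ given by $L$ and $R$. This construction preserves $\kappa$-filtered colimits, and takes chains in $\ck_\kappa$ to chains in $\ck_\kappa$.

Suppose that $Q$ lies in $\ck_\kappa$ and that $Q_0\to Q_\alpha$ is in $\cv$ for all $\alpha<\mu$. We show by induction that each $Q_0\to\widehat Q_\alpha$ is in $\cv$ and that each step of $\widehat Q$ is in $\cc\cap\cv$. At limit ordinals this is \ref{admissible}(3). At a successor, $\widehat Q_{\alpha+1}\to Q_{\alpha+1}$ is a trivial fibration. By 2-out-of-3, first $Q_0\to\widehat Q_{\alpha+1}$ and then $\widehat Q_\alpha\to\widehat Q_{\alpha+1}$ are in $\cv$. In particular, $Q_0\to\widehat Q_\mu$ is in $\cv$.

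By \ref{approx}, the chain $(X_\alpha)_{\alpha<\mu}$ is a $\kappa$-filtered colimit of such chains $Q$. Hence $X_0\to\widehat X_\mu$ is in $\bv$.

Finally, there are compatible sections $s_\alpha\colon X_\alpha\to\widehat X_\alpha$ with $s_0=\id$. At a successor they are obtained by lifting the cofibration $X_\alpha\to X_{\alpha+1}$ against the trivial fibration $\widehat X_{\alpha+1}\to X_{\alpha+1}$. At a limit they are obtained from the smoothness of $X$. Thus $X_0\to X_\mu$ is a retract of $X_0\to\widehat X_\mu$, and belongs to $\bv$.
\end{proof}

What remains is Smith's argument, in the form used in \cite[2.13]{CR1}. We include it because it identifies the generating trivial cofibrations.

\begin{theo}\label{extension}
Let $\kappa$ be admissible and $\cv$ a $\kappa$-localizer. There is a combinatorial model structure on $\ck$ with cofibrations $\cc$ and weak equivalences $\bv$. Its trivial cofibrations are generated by $\cc\cap\cv$.
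\end{theo}
\begin{proof}
Let $J$ be a set of representatives for the isomorphism classes in $\cc\cap\cv$. By \ref{islocalizer} and closure under retracts, $\cof(J)\subseteq\cc\cap\bv$. Also $\ct\subseteq J^\square\cap\bv$. We prove the two reverse inclusions.

Let $p\in J^\square\cap\bv$ and consider a square $i\to p$ with $i\in I$. It factors through some $v\in\cv$. Since $Rv\in\ct$, the square $i\to v$ factors through the square $(\id,Rv)\colon Lv\to v$. But $Lv$ is in $\cc\cap\cv$, so the square $Lv\to p$ has a diagonal. Hence $i\to p$ has a diagonal, and $p\in\ct$.

Let $f\in\cc\cap\bv$ and write $f=pj$ with $j\in\cof(J)$ and $p\in J^\square$. Then $p\in\bv$ by 2-out-of-3, so $p\in\ct$. Therefore $f$ is a retract of $j$.

Thus $(\cc,J^\square\cap\bv)$ and $(\cc\cap\bv,J^\square)$ are weak factorization systems, generated by $I$ and $J$.
\end{proof}

\begin{theo}\label{main}
Let $\ck$ be a locally presentable category and let $I$ and $S$ be sets of morphisms of $\ck$. There is a smallest localizer $\cw(S)$ containing $S$, and it is the class of weak equivalences of a combinatorial model structure with cofibrations $\cof(I)$. It is $\kappa$-accessible for every admissible $\kappa$ such that the members of $S$ are $\kappa$-presentable.

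In particular, $\ck$ has a left-determined model structure with cofibrations $\cof(I)$, and this model structure is combinatorial.
\end{theo}
\begin{proof}
Choose such a $\kappa$, and let $\cv$ be the smallest $\kappa$-localizer containing $S$ (see \ref{small}). A localizer containing $S$ contains $\cv$ by \ref{small}(2), and so it contains $\bv$ by \ref{islocalizer}. Hence $\cw(S)=\bv$, and \ref{extension} applies. For the last statement take $S=\emptyset$.
\end{proof}

\begin{rem}\label{consequences}
(1) Conversely, suppose that a model structure has cofibrations $\cc$ and a set $J$ of generating trivial cofibrations. Every weak equivalence is a relative $J$-cell complex followed by a trivial fibration, so the weak equivalences are $\cw(J)$. Together with Smith's theorem, this shows that a localizer satisfies the solution set condition if and only if it is generated by a set.

(2) For admissible $\kappa$, the assignment $\cv\mapsto\bv$ is thus a bijection from $\kappa$-localizers to model structures with cofibrations $\cc$ and $\kappa$-presentable generating trivial cofibrations.

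(3) An arbitrary localizer $\cw$ is the increasing union of the localizers generated by its $\kappa$-presentable members, for admissible $\kappa$. Each of these defines a combinatorial model structure.
\end{rem}

Further closure conditions can be imposed on $\cv$ without changing the argument. We record two of them, writing $i\mathbin{\square}j$ for the pushout product.

\begin{propo}\label{variants}
Let $S$ be a set of morphisms of $\ck$.
\begin{enumerate}
\item Among the left proper model structures with cofibrations $\cc$ in which the members of $S$ are weak equivalences, there is one with the smallest class of weak equivalences. It is combinatorial.
\item Suppose that $\ck$ is closed symmetric monoidal with cofibrant unit, and that $\cc$ is closed under pushout products. Then the same holds with ``monoidal'' in place of ``left proper''.
\end{enumerate}
\end{propo}
\begin{proof}
Choose an admissible $\kappa$ for which the members of $S$ are $\kappa$-presentable.

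(1) Let $\cv$ be the smallest $\kappa$-localizer which contains $S$ and is closed under pushouts along $\kappa$-presentable cofibrations. Consider a span $B\xleftarrow{j}A\xrightarrow{w}X$ with $j\in\cc$ and $w\in\bv$. By \ref{approx}, it is a $\kappa$-filtered colimit of $\kappa$-presentable spans $(j_i,w_i)$ with $w_i\in\cv$. The pushout of $w_i$ along $Lj_i$ is in $\cv$, so the pushout of $w$ along $Lj$ is in $\bv$. The pushout of $w$ along $j$ is a retract of it. Thus the model structure of \ref{extension} is left proper.

(2) Take $\kappa$ so large that tensor products of $\lambda$-presentable objects are $\kappa$-presentable. The category $\ck_\kappa$ is the closure of $\ck_\lambda$ under $\kappa$-small colimits, so it is closed under tensor products. Let $\cv$ be the smallest $\kappa$-localizer containing $S$ such that $i\mathbin{\square}j\in\cv$ for all $i\in I$ and $j\in\cc\cap\cv$. The pushout product axiom can be checked on generators \cite[4.2.5]{Ho}, so the model structure of \ref{extension} is monoidal.

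In both cases, minimality follows as in \ref{main}.
\end{proof}

\section{Accessible weak factorization systems}

A weak factorization system $(\cc,\ct)$ on a locally presentable category is \emph{accessible} if it has a functorial factorization preserving $\mu$-filtered colimits for some regular $\mu$ (see \cite{R}). Definition~\ref{localizer} makes sense for such a system. But $\ct$ need not be closed under $\mu$-filtered colimits for any $\mu$, so the proof of \ref{filtered} breaks down. We show that the conclusions fail too. The obstruction is the one in the localization criterion of \cite[3.10]{CR1}: no single object solves all the extension problems posed by the intended trivial cofibrations.

Let $\Ch$ be the category of unbounded chain complexes of abelian groups. We regard $\Z$ as a complex in degree $0$ and write $[P,X]$ for homotopy classes of chain maps. We write $CX$ for the mapping cone of $\id_X$, so a chain map from $X$ is null-homotopic if and only if it extends over $X\to CX$. A complex is \emph{countable} if all its terms are. These are the $\aleph_1$-presentable objects of $\Ch$.

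\begin{defi}\label{pure}
Let $\cn$ be the class of complexes $X$ such that $[P,X]=0$ for all countable $P$. Let $\ce$ be the class of chain maps whose mapping cone is in $\cn$. Equivalently, $f\in\ce$ if $[P,f]$ is bijective for all countable $P$.
\end{defi}

\begin{lemma}\label{purelocalizer}
The degreewise split monomorphisms are the left class of an accessible weak factorization system on $\Ch$. The class $\ce$ is a localizer for this system. It is closed under retracts, and it is accessible and accessibly embedded in $\Ch^\to$.
\end{lemma}
\begin{proof}
Factor $X\to Y$ as $X\to Y\oplus CX\to Y$. Contractible complexes are injective with respect to degreewise split monomorphisms, so the projection has the required lifting property. By the retract argument we get a weak factorization system, whose right class consists of homotopy equivalences.

The class $\cn$ is a thick subcategory of the homotopy category, and it is closed under $\aleph_1$-filtered colimits. It is also closed under direct sums. Indeed, a map $P\to\bigoplus X_i$ with $P$ countable factors through $\bigoplus P_i$, where $P_i\subseteq X_i$ is the image of $P$, and each inclusion $P_i\to X_i$ is null-homotopic.

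Clearly $\ce$ has the 2-out-of-3 property, is closed under retracts and contains the homotopy equivalences. A degreewise split monomorphism is in $\ce$ if and only if its cokernel is in $\cn$. This gives closure under pushouts.

For transfinite compositions, divide the chain by its first term. By induction, we may assume that its length is a regular cardinal and that all its terms $X_\alpha$ before the colimit are in $\cn$. If the length is uncountable, the colimit is $\aleph_1$-filtered. If it is $\omega$, the telescope sequence
$$
0\to\bigoplus X_n\to\bigoplus X_n\to\colim X_n\to0
$$
is degreewise split. In either case the colimit is in $\cn$.

Finally, $\cn$ is the class of objects injective with respect to the maps $P\to CP$ with $P$ countable, and $\ce$ is its preimage under the mapping cone functor. So both are accessible and accessibly embedded \cite[4.7, 2.50]{AR}.
\end{proof}

The complexes defined next are presentations of tree modules, as used in \cite{ST}. The proof of \ref{diagonal} is a simple case of the prediction method of Shelah's Black Box. The closely related shortage of $\mu$-pure-injective modules for uncountable $\mu$ is studied in \cite{CS}.

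\begin{defi}\label{tree}
For a set $S$, let $F(S)$ be the free abelian group on symbols $r_{b,n}$, where $b\in S^\omega$ and $n<\omega$. Let $F'(S)$ be the free abelian group on symbols $x_{b,n}$, indexed in the same way, and symbols $e_t$, where $t$ is a finite sequence in $S$. Writing $b|n=(b_0,\dots,b_{n-1})$, put
$$
\partial r_{b,n}=x_{b,n}-2x_{b,n+1}-e_{b|n}.
$$
Let $N(S)$ be the complex $F(S)\xrightarrow{\partial}F'(S)\to\coker\partial$, in degrees $0,-1,-2$. This defines a functor $N\colon\Set\to\Ch$ which preserves $\aleph_1$-filtered colimits.
\end{defi}

\begin{lemma}\label{treepure}
The complex $N(S)$ belongs to $\cn$ for every set $S$. If $S$ has one element, it is contractible.
\end{lemma}
\begin{proof}
For $B\subseteq S^\omega$, define $N_B$ in the same way, using all the symbols $e_t$ but only those $r_{b,n}$ and $x_{b,n}$ with $b\in B$. Then $N(S)$ is the $\aleph_1$-filtered colimit of the complexes $N_B$ with $B$ countable. It suffices to show that these are contractible, that is, that their first differential has a left inverse $\rho$.

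List $B$ without repetition in order type at most $\omega$, and treat its members in turn. Given $b$, choose $m$ such that $b|m$ is not an initial segment of any of the finitely many earlier members. For $n\ge m$ put $\rho(x_{b,n})=0$ and $\rho(e_{b|n})=-r_{b,n}$. For $n<m$ put $\rho(e_{b|n})=0$, unless this value has already been defined, and use downward recursion to set
$$
\rho(x_{b,n})=r_{b,n}+2\rho(x_{b,n+1})+\rho(e_{b|n}).
$$
At the end, send the remaining symbols $e_t$ to $0$. Then $\rho\partial=\id$.
\end{proof}

\begin{lemma}\label{diagonal}
Let $u\colon\Z\to Y$ belong to $\ce$. For every sufficiently large set $S$ there is a chain map $c\colon N(S)\to\Z$ such that $uc$ is not null-homotopic.
\end{lemma}
\begin{proof}
Let $M$ be the quotient of $Y_0$ by the boundaries, and let $y\in M$ be the class of $u(1)$. Put $a_n=1$ for $n$ even and $a_n=0$ for $n$ odd. The system $z_n-2z_{n+1}=a_n$, $n<\omega$, has no solution in $\Z$, since it forces $z_0=\sum4^k=-1/3$ in the $2$-adic integers.

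We claim that the system
\begin{equation}\label{system}
z_n-2z_{n+1}=a_ny\qquad(n<\omega)
\end{equation}
has no solution in $M$. Otherwise there is a countable subcomplex $P\subseteq Y$ which contains $u(1)$ and in which the system is solvable modulo boundaries. Since $[P,u]$ is surjective, there is $g\colon P\to\Z$ such that $ug$ is homotopic to the inclusion. Since $[\Z,u]$ is injective, $g(u(1))=1$. Applying $g$ gives an integer solution of the first system, which is impossible.

If $S$ contains a copy of $M$, then $N(M)$ is a retract of $N(S)$. So it suffices to treat $S=M$. For each $b\in M^\omega$ choose $\varepsilon_b\in\{0,1\}$ such that
\begin{equation}\label{twisted}
z_n-2z_{n+1}=b_n+\varepsilon_ba_ny\qquad(n<\omega)
\end{equation}
has no solution in $M$. This is possible because the difference of solutions for the two values of $\varepsilon_b$ would solve \eqref{system}. Define $c$ by $c(r_{b,n})=\varepsilon_ba_n$.

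A null-homotopy of $uc$ would give a homomorphism $h\colon F'(M)\to M$ with $h(\partial r_{b,n})=\varepsilon_ba_ny$ for all $b$ and $n$. Define a sequence $b$ recursively by $b_n=h(e_{b|n})$. For this $b$, the elements $z_n=h(x_{b,n})$ solve \eqref{twisted}, a contradiction.
\end{proof}

\begin{propo}\label{nosmith}
There is no model structure on $\Ch$ whose cofibrations are the degreewise split monomorphisms and whose weak equivalences are $\ce$. Thus Smith's theorem fails for accessible weak factorization systems, even when the localizer is accessible and accessibly embedded.
\end{propo}
\begin{proof}
Suppose there is one, and let $u\colon\Z\to Y$ be a fibrant replacement. By \ref{treepure}, each $N(S)\to CN(S)$ is a trivial cofibration. So every chain map $N(S)\to Y$ is null-homotopic, contrary to \ref{diagonal}.
\end{proof}

To get a counterexample to Theorem~\ref{main}, we enlarge the category so that the cofibrations themselves force the complexes $N(S)$ to become trivial.

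\begin{theo}\label{nominimal}
There is an accessible weak factorization system $(\cc,\ct)$ on a locally presentable category for which no left-determined model structure exists. More precisely, there is a localizer $\cw_1$, closed under retracts, such that no model structure with cofibrations $\cc$ has all its weak equivalences in $\cw_1$.
\end{theo}
\begin{proof}
For a set $S$, let $\Phi(S)$ be obtained from $S^\omega\sqcup\{*\}$ by identifying with $*$ every sequence which takes only finitely many values. The functor $\Phi$ preserves $\aleph_1$-filtered colimits. It sends finite sets to a point, and $|\Phi(S)|\ge|S|$ for infinite $S$. Put $G=N\Phi\colon\Set\to\Ch$.

Let $\ck$ be the comma category whose objects are triples $(X,S,\xi)$, where $X$ is a complex, $S$ is a set and $\xi\colon X\to G(S)$ is a chain map. We usually omit $\xi$. The category $\ck$ is accessible \cite[2.43]{AR}, and it has colimits, computed separately on $X$ and $S$. Hence it is locally presentable.

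\emph{The weak factorization system.} Let $\cc$ consist of the morphisms $(f,\phi)$ such that $f$ is a degreewise split monomorphism and $\phi$ is injective. Given an object $(X',S')$, a surjection $\pi\colon S''\to S'$ and a contractible complex $Z$, consider the projection
\begin{equation}\label{standard}
\bigl((X'\times_{G(S')}G(S''))\oplus Z,\ S''\bigr)\longrightarrow(X',S'),
\end{equation}
where the structure map of the domain is the projection to $G(S'')$. It has the right lifting property with respect to $\cc$. To construct a diagonal, first choose one on the underlying sets. This choice and the given square determine the component in $X'\times_{G(S')}G(S'')$. The component in $Z$ exists because $Z$ is contractible.

Every morphism $(X,S)\to(X',S')$ factors as a member of $\cc$ followed by \eqref{standard}, with $S''=S\sqcup S'$ and $Z=CX$. This factorization is functorial and preserves $\aleph_1$-filtered colimits. Since $\cc$ is closed under retracts, it is the left class of an accessible weak factorization system. The right class $\ct$ consists of the retracts of the morphisms \eqref{standard}.

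\emph{The localizer.} Let $\cw_1$ consist of all $(f,\phi)$ with $f\in\ce$. Since $\pi$ has a section, the chain map in \eqref{standard} is a split epimorphism, and its kernel is the sum of $Z$ and a direct summand of $G(S'')$. This kernel is in $\cn$ by \ref{treepure}. Hence $\ct\subseteq\cw_1$. The other conditions follow from \ref{purelocalizer} and the description of colimits.

\emph{Morphisms contained in every localizer.} Let $\cw$ be a localizer and $S$ a nonempty set. Let $H(S)$ be the kernel of $G(S)\to G(1)$. Then $G(S)\cong H(S)\oplus G(1)$, and $G(1)$ is contractible by \ref{treepure}. The morphism
$$
(H(S),S)\longrightarrow(0,1)
$$
has the form \eqref{standard}, so it is in $\cw$.

Since $H(2)=0$, this shows that $(0,2)\to(0,1)$ is in $\cw$. Hence so is its section $(0,1)\to(0,2)$, which is a cofibration. Taking pushouts and a transfinite composition, we find that $(0,1)\to(0,S)$ is in $\cw$. By 2-out-of-3, so are $(0,S)\to(0,1)$ and the cofibration $(0,S)\to(H(S),S)$.

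For a complex $X$, write $X^\flat$ for the object $(X,1)$ with zero structure map. The pushout of $(0,S)\to(H(S),S)$ along $(0,S)\to(0,1)$ is $0^\flat\to H(S)^\flat$, which is therefore in $\cw$. The morphism $(CH(S))^\flat\to0^\flat$ has the form \eqref{standard}. By 2-out-of-3,
\begin{equation}\label{forced}
H(S)^\flat\longrightarrow(CH(S))^\flat
\end{equation}
belongs to $\cc\cap\cw$.

\emph{The contradiction.} Suppose that a model structure has cofibrations $\cc$ and weak equivalences $\cw\subseteq\cw_1$. Factor $\Z^\flat\to0^\flat$ as a trivial cofibration $(u,\psi)\colon\Z^\flat\to(Y,S')$ followed by a fibration. Then $u\in\ce$.

Any chain map $c\colon H(S)\to\Z$ gives a commutative square from the trivial cofibration \eqref{forced} to this fibration. A diagonal shows that $uc$ is null-homotopic. As $G(1)$ is contractible, the same holds for every chain map $c\colon G(S)\to\Z$. But $G(S)=N(\Phi(S))$, and the sets $\Phi(S)$ are arbitrarily large. This contradicts \ref{diagonal}.
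\end{proof}

\end{document}
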